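# Exact spin-current control of magnetic lump solitons of arbitrary order

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We study magnetic lumps of the Myrzakulov-I spin system under a current $\nu(y,t)$ that may vary in time and across the direction of flow. Cui et al. recently found steady first- and second-order lumps whose transverse width depends on a constant current, and proposed that this deformation is universal. We prove the steady deformation law for every order $N$ and every static current profile, and then solve the dynamical problem. Under natural decay conditions, a solution that starts as an $N$th-order lump remains one, and its motion is exactly equivalent to a linear system of $2N+1$ equations. A uniform current, however it is switched, only translates the lump. Among currents polynomial in $y$, degree $2N$ is necessary to change the steady width. The same degree suffices to convert any steady lump into any other of the same order, or into a line state, in any prescribed time. We give explicit protocols, including one with compactly supported current variations, and show that the steady lumps are unstable to perturbations of their initial data.

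## 1. Introduction

A spin-polarized current exerts a torque on a ferromagnet [1], whose leading continuum effect is a convective term in the spin equation [2]. This term moves domain walls and solitons, and it can regulate magnetic rogue waves in nanowires [3]. Using it to reshape a two-dimensional texture raises two questions. The static question is which textures are steady at a given current. The dynamical question is which currents carry one such texture into another.

Lumps, first found for the Kadomtsev–Petviashvili equation [4], allow both questions to be posed exactly. For the Myrzakulov-I spin equation, curved solitons and induced dromions containing arbitrary functions are known [5,6], as are Darboux transformations with simple and double spectral parameters [7]. The closest work is that of Cui et al. [8], who added a constant current $\nu_1$ and constructed lumps on a rotating background. Their fundamental lump has transverse width $1/|c+\nu_1|$, where $c$ is the background potential, and they displayed the same stretching for second-order examples. That work compares steady solutions at different currents. It does not treat general order, the response to a change of current, or stability. In other models, dromions have been driven by boundary values [9], a first-order lump has been controlled by a tailored current [10], and shortcuts to adiabaticity [11] have been designed for solitons within a variational approximation [12].

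In this work, we answer both questions for lumps of every order. The steady deformation is indeed universal, but the current needed to produce it depends sharply on the order. Section 2 reduces the driven lump dynamics to a linear system. Section 3 treats the fundamental lump and its transition to a line state. Section 4 establishes the steady law, the control threshold, explicit protocols and instability at arbitrary order. Section 5 concludes, and two appendices prove the reduction.

## 2. Nonlinear spin model and driven magnetic lump structures

We consider
$$
\vec S_t=(\vec S\times\vec S_y+u\vec S)_x+\nu(y,t)\vec S_x,\qquad u_x=-\vec S\cdot(\vec S_x\times\vec S_y),\qquad |\vec S|=1, \tag{1}
$$
with a smooth real current $\nu$ and $u\to c$ as $x\to\pm\infty$. Constant $\nu$ gives the model of Ref. [8]. Only $u+\nu$ enters, so prescribing $\nu(y,t)$ amounts to prescribing the boundary value of $u$ in that model.

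Put
$$
\alpha=c+\nu,\qquad \vec J=\vec S\times\vec S_y+(u+\nu)\vec S,\qquad D=\partial_t-\lambda\partial_y,
$$
and identify vectors with matrices through $\mathrm S=\vec S\cdot\vec\sigma$. Equation (1) is equivalent to $\vec S_t=\vec J_x$, $\vec S\times\vec J=-\vec S_y$. These are the compatibility conditions of the Lax pair [5,6]
$$
\Phi_x=\tfrac{i\lambda}{2}\mathrm S\Phi,\qquad D\Phi=\tfrac{i\lambda}{2}\mathrm J\Phi. \tag{2}
$$

The seed is the helix $\vec S_0=(\cos\Theta,-\sin\Theta,0)$, $u_0=c$, where $\Theta=x+\phi(y,t)$ and $\phi_t=\alpha$. Define
$$
E=e^{i\Theta\sigma_3/2},\qquad K=\lambda\sigma_1-\sigma_3,\qquad \beta^2=1+\lambda^2 .
$$
Then $K^2=\beta^2I$, $\mathrm S_0=E\sigma_1E^{-1}$ and $\mathrm J_0=\alpha\mathrm S_0-\phi_y\sigma_3$. For the seed, substitution shows that $F=E$ solves
$$
F_x=\tfrac i2(\lambda\mathrm SF-FK),\qquad DF=\tfrac i2(\lambda\mathrm JF-\alpha FK). \tag{3}
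$$

The spinors $k=(i,1)^{\rm T}/\sqrt2$ and $v=(1,i)^{\rm T}/\sqrt2$ are orthonormal and satisfy $Kv=(\lambda+i)k$, $Kk=(\lambda-i)v$. Let $p$ be a polynomial in $\lambda$ with real coefficients depending on $(y,t)$. With $\zeta=x+p$, set
$$
\Psi=e^{i\zeta K/2}v=\cos\frac{\beta\zeta}{2}\,v+\frac{i(\lambda+i)}{\beta}\sin\frac{\beta\zeta}{2}\,k. \tag{4}
$$
If $F$ solves Eq. (3), then $F\Psi$ solves the first equation in (2), and
$$
\left(D-\tfrac{i\lambda}{2}\mathrm J\right)F\Psi=\tfrac i2(Dp-\alpha)FK\Psi. \tag{5}
$$

Fix $N\ge1$ and put $Q=(1+\lambda^2)^N$. We apply the generalized Darboux transformation [13] at $\lambda=i$. Starting from $\mathcal T_0=I$ and $\Sigma_0=\sigma_1$, define
$$
\begin{aligned}
\chi_j&=\lim_{\lambda\to i}\frac{\mathcal T_{j-1}\Psi}{(\lambda-i)^{j-1}},&
\mathrm n_j&=\frac{2\chi_j\chi_j^\dagger}{|\chi_j|^2}-I,\\
\mathcal T_j&=(I+i\lambda\mathrm n_j)\mathcal T_{j-1},&
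\Sigma_j&=\mathrm n_j\Sigma_{j-1}\mathrm n_j .
\end{aligned} \tag{6}
$$
The $N$th-order lump configuration is
$$
\mathrm S[p]=E\,\Sigma_N\,E^{-1},\qquad \phi=p|_{\lambda=0}. \tag{7}
$$
We call $\Sigma_N$ its *envelope*. It depends only on $\zeta$ modulo $(\lambda-i)^N$, or equivalently, since $p$ is real, on $\zeta$ modulo $Q$. Thus $\mathrm S[p]$ depends on $p$ modulo $\lambda Q$, that is, on $2N+1$ real functions.

We call a smooth solution of Eq. (1) *admissible* if, for some smooth $\phi$ with $\phi_t=\alpha$ and for large $|x|$,
$$
\vec S=(\cos\mu\cos\Omega,\,-\cos\mu\sin\Omega,\,\sin\mu),\qquad \Omega=\Theta+N\pi+\vartheta. \tag{8}
$$
Here we require $\vartheta=O(|x|^{-1})$ and $\vartheta_x,\mu,\mu_x=O(x^{-2})$, with the same bounds after one differentiation in $y$ or $t$. These bounds and the limit $u\to c$ are uniform for bounded $(y,t)$. The term $N\pi$ is only a phase convention. Admissibility is a decay condition and does not presuppose the form (7).

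Appendices A and B prove the following result.

**Theorem 1.**

(a) *If a smooth $p$ satisfies*
$$
p_t-\lambda p_y\equiv c+\nu(y,t)\pmod{\lambda Q}, \tag{9}
$$
*then $\mathrm S[p]$, with $u$ obtained by iterating Eq. (A2), is a nonsingular admissible solution of Eq. (1).*

(b) *Conversely, suppose an admissible solution on $0\le t\le T$ equals $\mathrm S[p^0]$ at $t=0$. Then it equals $\mathrm S[p]$, where $p$ is the unique $C^1$ solution of Eq. (9), modulo $\lambda Q$, with initial value $p^0$.*

(c) *Two $N$th-order envelopes agree for all $x$ if and only if their polynomials agree modulo $Q$.*

## 3. Current-controlled deformation of the fundamental magnetic lump

We first take $N=1$, where the mechanism can be read directly from the formulas.

### 3.1 Fundamental properties and equations of motion

Write $X+iY=x+p|_{\lambda=i}$ and $\rho^2=X^2+Y^2$. Equation (6) gives $\vec n_1=(-2X,\,1-\rho^2,\,2Y)/(1+\rho^2)$ and
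$$
\vec\Sigma_1=\frac{\left(8X^2-(1+\rho^2)^2,\;4X(\rho^2-1),\;-8XY\right)}{(1+\rho^2)^2}. \tag{10}
$$
This is the rogue-wave profile of the Heisenberg chain [14], with $Y$ in the role of time. The linear system (9) becomes
$$
\phi_t=c+\nu,\qquad X_t+Y_y=c+\nu,\qquad Y_t=X_y. \tag{11}
$$
For constant current, the choice $X=x$, $Y=\alpha y-1$, $\phi=\alpha t$ reproduces the lump of Ref. [8].

Eliminating $X$ gives $Y_{tt}+Y_{yy}=\nu_y$. The transverse coordinate is therefore driven by the gradient of the current, and not by its value.

### 3.2 Structural modulation by a nonuniform current

Let $\vec S^-$ be a steady lump at the constant current $\nu_-$, and switch on any uniform current $\nu(t)$. The field
$$
\vec S(x,y,t)=\vec S^-\!\left(x+\int_0^t(\nu-\nu_-)\,ds,\;y,\;t\right) \tag{12}
$$
solves Eq. (1). By Theorem 1(b), it is the only admissible solution with these initial data. The same argument applies at every order. Thus a uniform current never carries one member of the family in Ref. [8] into another of different width.

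A parabolic current does. For any smooth function $a(t)$, Eq. (11) is solved by
$$
c+\nu=a+\tfrac12\ddot a\,y^2,\qquad X=x+\tfrac12\dot a\,y^2,\qquad Y=ay-1,\qquad \Theta=X+\int_0^ta\,ds. \tag{13}
$$
The inverse width $a$ obeys $\ddot a=\nu_{yy}$. The lump bends into a parabola while $a$ changes. It becomes exactly steady again as soon as $a$ is constant.

### 3.3 Lump-to-soliton state transition in finite time

Choose $a=c+\nu_-\ne0$ for $t\le0$ and $a=0$ for $t\ge T$. Then Eq. (13) ends with $\nu=-c$ and $\rho^2=x^2+1$, which is the line state of Ref. [8]. The transition takes any prescribed time and leaves no radiation. The opposite choice of $a$ recreates the lump.

By contrast, if $\nu$ is brought to $-c$ uniformly, Eq. (12) applies. The background stops precessing, and the lump travels along $x$ with its width unchanged.

## 4. Steady universality and order-dependent control of higher-order magnetic lumps

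### 4.1 Universality of the steady deformation

Introduce the polynomial $\ell=(Q-1)/\lambda$. It is monic of degree $2N-1$, and $\ell\equiv-1/\lambda\pmod Q$. For a static current $\nu(y)$, choose $\xi(y)$ with $\xi'=c+\nu$. For any constant real polynomial $\delta(\lambda)$ of degree at most $2N$, put
$$
p=\xi(y)\,\ell+t\,\xi'(y)\,Q+\delta. \tag{14}
$$
Then $Dp=\xi'-t\xi''\lambda Q$, so Eq. (9) holds. We call these solutions *steady lumps*. For uniform current we take $\xi=\alpha y$. The $2N$ coefficients of $\delta$ modulo $Q$ then play the role of the parameters $e_j,d_j$ of Ref. [8].

Modulo $Q$, we have $\zeta=x+\xi\ell+\delta$. Its value at $\lambda=i$ is $x+i\xi+\delta(i)$, and its Taylor coefficients there are $O(1+|x|+|\xi|)$. Lemma A of Appendix A therefore gives the following result.

**Theorem 2.** *For every $N$ and $\delta$, the envelope of (14) is a nonsingular rational function of $(x,\xi)$ that does not otherwise depend on the current or on time. With $r^2=x^2+\xi^2$, it satisfies*
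$$
\vec\Sigma_N=(-1)^N\vec e_1+O(r^{-1}),\qquad S^z=O(r^{-2})\qquad(r\to\infty).
$$
*In particular, at uniform current all transverse lengths scale exactly as $1/|c+\nu|$ and all longitudinal lengths are fixed. As $\nu\to-c$, the envelope converges locally uniformly to a nonconstant, $y$-independent line state.*

### 4.2 Sharp threshold for changing the width

Let $p^\pm$ be two steady lumps of order $N$, with uniform currents $\nu_\pm$ and parameters $\delta_\pm$. Fix $T>0$ and put $\kappa=\nu_+-\nu_-$. Starting from $p^-$, write $p=p^-+q$ and $f=\nu-\nu_-$. Then $Dq\equiv f\pmod{\lambda Q}$ and $q|_{t=0}=0$. The second lump is reached at time $T$ if
$$
q|_{t=T}=\kappa\,(y\ell+TQ)+\delta_+-\delta_-. \tag{15}
$$
By Theorem 1(c), its envelope is reached if and only if Eq. (15) holds modulo $Q$.

Suppose first that $f=\sum_{m=0}^d f_m(t)y^m$. The unique solution is $q=\int_0^tf\big(y+\lambda(t-s),s\big)\,ds$, so
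$$
q|_{t=T}=\sum_{m=0}^d\sum_{j=0}^m\binom mj y^{m-j}\lambda^j\int_0^Tf_m(s)(T-s)^j\,ds. \tag{16}
$$
Each monomial carries its own moment. These finitely many moments can be prescribed freely by smooth functions supported in $(0,T)$, even after adding to $f_0$ a smooth step from $0$ to $\kappa$. Hence $q|_{t=T}$ ranges over exactly the real polynomials in $(y,\lambda)$ of total degree at most $d$.

The right side of Eq. (15) has total degree at most $2N$, so $d=2N$ suffices. Uniqueness then gives $p=p^+$ for $t\ge T$.

If $d<2N$, Eq. (16) is already reduced modulo $Q$, and its coefficient of $y$ has degree at most $2N-2$ in $\lambda$. Since $\ell$ has degree $2N-1$, Eq. (15) can hold modulo $Q$ only if $\kappa=0$. It then holds for some current exactly when the remainder of $\delta_+-\delta_-$ has degree at most $d$.

The obstruction is not specific to polynomial currents. Suppose Eq. (15) holds modulo $Q$, and the coefficients of $q$ grow at most polynomially in $y$, uniformly in $t$. For $R\ge2$, define
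$$
\langle g\rangle=\frac1{2\pi i}\oint_{|\lambda|=R}\frac{g}{Q}\,d\lambda,\qquad h=\frac zR\,e^{-z^2/R^2},\qquad z=y+\lambda(t-T).
$$
The bracket annihilates entire multiples of $Q$, and $\langle\ell\rangle=1$. Since $Dh=0$, we have $\langle D(qh)\rangle=f\langle h\rangle$. Integrating over $\mathbb R\times[0,T]$, and using that $h|_{t=T}$ is odd in $y$, gives
$$
\frac{\sqrt\pi}{2}\,\kappa R^2=\int_0^T\!\!\int_{\mathbb R}f\,\langle h\rangle\,dy\,dt .
$$
On the contour $|z-y|\le RT$, so $|\langle h\rangle|\le CR^{1-2N}e^{-y^2/(2R^2)}$ with $C$ independent of $R$. If $\sup_t|f|=o(|y|^{2N})$, the right side is $o(R^2)$, and therefore $\kappa=0$. We have proved the main result.

**Theorem 3.** *Take any two steady lumps of order $N$ with uniform currents $\nu_\pm$, and any $T>0$. The line states $\nu_\pm=-c$ are allowed.*

(a) *There is a smooth current, polynomial in $y$ of degree at most $2N$, that equals $\nu_-$ for $t\le0$ and $\nu_+$ for $t\ge T$. Its admissible solution is exactly the first lump for $t\le0$ and the second for $t\ge T$.*

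(b) *For $d<2N$, a polynomial current of degree at most $d$ can take the first lump to the envelope of the second if and only if $\nu_+=\nu_-$ and the remainder of $\delta_+-\delta_-$ modulo $Q$ has degree at most $d$.*

(c) *If $\nu_+\ne\nu_-$, no current with $\sup_t|\nu|=o(|y|^{2N})$ can do so through an admissible solution whose $p$ grows at most polynomially in $y$.*

Translation along $x$ thus needs degree $0$. Translation along $y$ adds a multiple of $\ell$ to $\delta$ and needs degree $2N-1$. Stretching needs degree $2N$. For $N=2$, conversion between aggregated and separated states of the same width needs at most a cubic current.

### 4.3 Explicit and localized protocols

The linear system can be parametrized by one free function, as in flatness-based control [15]. Let $\Delta=\partial_t^2+\partial_y^2$. The operator $\partial_t\Delta^N-\lambda Q\,\partial_y^{2N+1}$ vanishes when $\partial_t$ is replaced by $\lambda\partial_y$. It therefore equals $D\mathcal P$ for a constant-coefficient differential operator $\mathcal P$. Division gives
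$$
\mathcal P=Q\,\partial_y^{2N}+\ell\,\partial_t\partial_y^{2N-1}+(\text{terms containing }\partial_t^2). \tag{17}
$$
It also shows that $\mathcal P$ has degree $2N$ in $\lambda$, and that the coefficient of $\lambda^j$ is $\partial_t^{2N-j}\partial_y^j$ plus terms with fewer $t$-derivatives. For every smooth real $\psi(y,t)$,
$$
D(\mathcal P\psi)\equiv\partial_t\Delta^N\psi\pmod{\lambda Q}.
$$

We use this identity in three ways.

**Arbitrary configurations.** Prescribe $\mathcal P\psi$ at $t=0$ and $t=T$. Reading the coefficients from $\lambda^{2N}$ down to $\lambda^0$, we find $\psi,\psi_t,\dots,\partial_t^{2N}\psi$ at both times by successive integrations in $y$. Hermite interpolation in $t$ supplies a smooth $\psi$ with these data. The required current is $c+\nu=\partial_t\Delta^N\psi$.

**Pure stretching.** Let $a(t)$ pass smoothly from $\alpha_-=c+\nu_-$ for $t\le0$ to $\alpha_+=c+\nu_+$ for $t\ge T$. Put $A=\int_0^t(a-\alpha_-)\,ds$, and take $p=p^-+\mathcal P\psi$ with $\psi=A\,y^{2N}/(2N)!$. The current is
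$$
\boxed{\;c+\nu(y,t)=\sum_{j=0}^N\binom Nj\,a^{(2j)}(t)\,\frac{y^{2j}}{(2j)!}\;} \tag{18}
$$
By Eq. (17), for $t\ge T$ the solution is steady, with $\xi=\alpha_+y$ and unchanged $\delta$ modulo $Q$. For $N=1$ this is Eq. (13).

**Localized stretching.** Fix $L,\varepsilon>0$. We need an even $b\in C_c^\infty(\mathbb R)$ with $b=1$ on $[-L,L]$, $-\varepsilon\le b\le1$, and vanishing moments of all orders below $2N$.

To construct it, start with an even cutoff $0\le b_0\le1$ equal to $1$ on $[-L,L]$. For even $j<2N$, choose even smooth $g_j$ supported in $1<|y|<2$ with $\int y^mg_j\,dy=\delta_{mj}$ for even $m<2N$. Then, for large $R$,
$$
b=b_0-\sum_jR^{-j-1}\Big(\int y^jb_0\,dy\Big)g_j(y/R)
$$
has the required properties.

The moment conditions give $b=B^{(2N)}$ for some $B\in C_c^\infty(\mathbb R)$. Take $p=p^-+\mathcal P(AB)$. By Eq. (17), the final envelope is steady with $\xi=\alpha_-y+\kappa B^{(2N-1)}$, which equals $\alpha_+y$ on $[-L,L]$. If $\alpha_\pm>0$ and $\varepsilon$ is small, then $\xi'=\alpha_-+\kappa b>0$ everywhere.

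**Theorem 4.** *Any smooth configuration $\mathrm S[p^0]$ of order $N$ can be steered to any other of that order in any time $T>0$. Equation (18) changes the width of a steady lump while preserving its internal parameters. The same change can be made on any window $|y|\le L$ by a bounded current that equals $\nu_-$ outside a bounded interval of $y$. If $\alpha_\pm>0$, the final envelope can be chosen to be the original one with $y$ monotonically reparametrized, so that no additional lumps appear.*

### 4.4 Instability of the steady lumps

Let $p$ be a steady lump at uniform current. For large $\omega$, choose a real polynomial $p^\omega$ with the same value at $\lambda=0$ and with
$$
p^\omega-p\equiv e^{-\sqrt\omega}\,e^{-i\omega(y+\lambda t)}\pmod{(\lambda-i)^N}.
$$
It satisfies Eq. (9) with the same current.

At $t=0$, the perturbation only shifts $\zeta$ by $w=e^{-\sqrt\omega-i\omega y}$. By Lemma A and compactness, every derivative of the envelope with respect to $(x,\xi,w,\bar w)$ is bounded for $|w|\le1$. The initial difference therefore tends to zero uniformly, together with all spatial derivatives.

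At $y=0$, the $j$th Taylor coefficient of the perturbation at $\lambda=i$ is $e^{\omega t-\sqrt\omega}(-i\omega t)^j/j!$. Define $t_\omega>0$ by
$$
e^{\omega t_\omega-\sqrt\omega}(\omega t_\omega)^{N-1}=1.
$$
Then $\omega t_\omega\to\infty$ and $t_\omega\to0$. At that time the coefficients with $j<N-1$ tend to zero, while the last equals $(-i)^{N-1}/(N-1)!$. By Theorem 1(c), the limiting envelope differs from the steady one.

**Theorem 5.** *Every steady lump at uniform current is unstable in the sense of Hadamard. There is $c_0>0$ such that admissible solutions with the same current, initially arbitrarily close to the lump in every uniform $C^m$ norm, depart from it by at least $c_0$ in the supremum norm in arbitrarily short time.*

## 5. Conclusions and discussions

We have reduced the driven dynamics of magnetic lumps of every order to a linear system, and proved that no other admissible evolution is possible. The steady deformation law proposed in Ref. [8] holds at all orders and for all static current profiles.

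The dynamics distinguishes the orders. A uniform current only translates a lump, and degree $2N$ is the exact polynomial threshold for stretching one of order $N$. Equation (18) attains this threshold and realizes the lump-to-soliton transition in finite time.

There are three limitations. We have treated the planar helix used for the lumps of Ref. [8], and not a conical background. Under the growth assumption of Theorem 3(c), stretching over the whole plane requires unbounded currents, although bounded ones suffice on any finite window. Finally, by Theorem 5, the protocols are exact but not robust to errors of short transverse wavelength. Whether damping, anisotropy or feedback can stabilize them remains open.

## Appendix A: The iterated Darboux transformation and its far field

**One step.** Let $(\mathrm S,\mathrm J)$ solve Eq. (1), and let $\chi\ne0$ solve Eq. (2) at $\lambda=i$. Let $\Pi$ be the orthogonal projector onto $\chi$ and put $\mathrm n=2\Pi-I$. Define the traceless Hermitian matrices
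$$
\widetilde{\mathrm S}=\mathrm n\mathrm S\mathrm n,\qquad \widetilde{\mathrm J}=\mathrm n\mathrm J\mathrm n+2i\,\mathrm n_y\mathrm n. \tag{A1}
$$
Differentiating $(I-\Pi)\chi=0$ gives
$$
\Pi_x\Pi=-\tfrac12(I-\Pi)\mathrm S\Pi,\qquad (\Pi_t-i\Pi_y)\Pi=-\tfrac12(I-\Pi)\mathrm J\Pi .
$$
Hence $\mathrm S+2\mathrm n_x-\widetilde{\mathrm S}$ and $\mathrm J+2\mathrm n_t-\widetilde{\mathrm J}$ annihilate $\chi$. Being traceless Hermitian $2\times2$ matrices, they vanish.

For $M=I+i\lambda\mathrm n$, these two identities and Eq. (A1) are the coefficients of $\lambda$ and $\lambda^2$ in
$$
M_x=\tfrac{i\lambda}2(\widetilde{\mathrm S}M-M\mathrm S),\qquad DM=\tfrac{i\lambda}2(\widetilde{\mathrm J}M-M\mathrm J).
$$
Thus $M$ preserves Eqs. (2) and (3) and their compatibility. The new fields solve Eq. (1), with
$$
\widetilde u=\tfrac12\operatorname{tr}(\widetilde{\mathrm S}\widetilde{\mathrm J})-\nu=u-2\vec S\cdot(\vec n\times\vec n_y). \tag{A2}
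$$

**Iteration.** In Eq. (6), induction gives $\det\mathcal T_j=(1+\lambda^2)^j$ and $\mathcal T_j\Psi=O((\lambda-i)^j)$. The order is exactly $j$, because $\operatorname{adj}(\mathcal T_j)\mathcal T_j\Psi=(1+\lambda^2)^j\Psi$ and $\Psi|_{\lambda=i}\ne0$. So every $\chi_j$ is nonzero, and $\Sigma_N$ is nonsingular and rational in $x$ and the coefficients of $p$.

Suppose Eq. (9) holds and $F=E\mathcal T_j$ solves Eq. (3) for some $j<N$. Divide Eq. (5) by $(\lambda-i)^j$ and let $\lambda\to i$. The right side vanishes, so $E\chi_{j+1}$ solves Eq. (2) at $\lambda=i$. The next step therefore applies with $\mathrm n=E\mathrm n_{j+1}E^{-1}$. This proves that $\mathrm S[p]$ solves Eq. (1). The $x$-part of this argument does not use Eq. (9).

**Far field.** Use the coordinate $\epsilon=(1+i\lambda)/(1-i\lambda)$ near $\lambda=i$, and expand $\zeta/(1+\epsilon)=\sum z_j\epsilon^j$. Put
$$
\eta=1/z_0,\qquad \tau_j=z_j/z_0,\qquad \epsilon=\eta^2s .
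$$
Only the $\tau_j$ with $j<N$ affect the envelope. Equation (4) shows that $\Psi$ is proportional to $k-\eta W_0(s)v$, where
$$
W_0=\sqrt s\,\cot\Big[\sqrt s\Big(1+\sum_{j\ge1}\tau_j\eta^{2j}s^j\Big)\Big].
$$

Suppose $\mathcal T_j\Psi\propto k_j-\eta W_jv_j$ in an orthonormal frame, starting with $(k_0,v_0)=(k,v)$. Set $\gamma_j=-\eta W_j(0)$ and
$$
v_{j+1}=\frac{k_j+\gamma_jv_j}{\sqrt{1+|\gamma_j|^2}},\qquad k_{j+1}=\frac{v_j-\bar\gamma_jk_j}{\sqrt{1+|\gamma_j|^2}} .
$$
Then $\mathrm n_{j+1}=v_{j+1}v_{j+1}^\dagger-k_{j+1}k_{j+1}^\dagger$. The next Darboux factor multiplies $v_{j+1}$ by $1+i\lambda$ and $k_{j+1}$ by $1-i\lambda$. This yields the Schur-type recursion
$$
W_{j+1}=s\,\frac{1+|\eta|^2\,\overline{W_j(0)}\,W_j}{W_j-W_j(0)} .
$$

Lambert's continued fraction [16] states that $\sqrt s\cot\sqrt s=\Lambda_0$, where $\Lambda_j=2j+1-s/\Lambda_{j+1}$ and $\Lambda_j(0)=2j+1$. At $\eta=0$ we therefore have $W_j=(-1)^j\Lambda_j$, and in particular $W_j'(0)\ne0$. For small $\eta$ and bounded $\tau$, the recursion is thus nondegenerate and real-analytic, with
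$$
\gamma_j=(-1)^{j+1}(2j+1)\eta+O(|\eta|^3).
$$

Since $vv^\dagger-kk^\dagger=\sigma_2$, it follows that $\vec n_j=(-1)^j\vec e_2+O(|\eta|)$. The relation
$$
\vec\Sigma_j=2(\vec n_j\cdot\vec\Sigma_{j-1})\vec n_j-\vec\Sigma_{j-1} \tag{A3}
$$
then gives $\vec\Sigma_j=(-1)^j\vec e_1+O(|\eta|)$ and $\Sigma_j^z=-\Sigma_{j-1}^z+O(|\eta|^2)$.

Finally, fix $p$ and let $x\to\pm\infty$. Then $\eta=1/x+O(x^{-2})$. With $\mathrm n_0=\sigma_2$ and $vk^\dagger+kv^\dagger=\sigma_1$, we obtain $\mathrm n_{j+1}=-\mathrm n_j+2\gamma_j\sigma_1+O(x^{-2})$. Hence
$$
\vec n_j=(-1)^j\left(\vec e_2+\frac{2j^2}{x}\vec e_1\right)+O(x^{-2}).
$$
Writing $\vec\Sigma_j=(-1)^j(\vec e_1-c_jx^{-1}\vec e_2)+O(x^{-2})$, Eq. (A3) gives $c_j=4j^2-c_{j-1}$ with $c_0=0$. Thus $c_j=2j(j+1)$, and we have proved the following lemma.

**Lemma A.** *For bounded $\tau$ and small $\eta$, the vectors $\vec n_j$ and $\vec\Sigma_j$ are real-analytic in $(\eta,\tau)$, including at $\eta=0$. They satisfy*
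$$
\vec n_j=(-1)^j\vec e_2+O(|\eta|),\qquad \vec\Sigma_j=(-1)^j\vec e_1+O(|\eta|),\qquad \Sigma_j^z=O(|\eta|^2).
$$
*For fixed $p$, the angle in Eq. (8) obeys $x\vartheta\to2N(N+1)$ as $x\to\pm\infty$.*

For bounded $(y,t)$, the quantities $\eta$ and $\tau_j$ are smooth functions of $(1/x,y,t)$ near $1/x=0$. So are $\vartheta$ and $\mu$, and Lemma A gives all the bounds required in Eq. (8). In Eq. (A2), each $\vec n\times\vec n_y$ tends to $-\phi_y\vec e_3$ while $S^z\to0$, so $u\to c$. This completes Theorem 1(a).

Since $I-i\lambda\sigma_2=-\sigma_3K$, Lemma A also gives
$$
\mathcal T_N\to(-\sigma_3)^NK^N\qquad(x\to\pm\infty). \tag{A4}
$$

## Appendix B: Invariance of the lump family and uniqueness

We use the Zakharov–Takhtajan gauge [17], Jost solutions on a nonzero background [18], and the transport of spectral data by $D$ familiar from breaking-soliton equations [19].

We also use Carleman's theorem [20]: on a connected planar domain, a $C^1$ vector function satisfying $|\bar\partial Z|\le C|Z|$ locally vanishes identically if it vanishes on an open set. It yields the following principle.

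**(U)** *Fix $\lambda$. Let $Z$ be $C^1$ on $(-L,L)\times[0,T]$, with $Z|_{t=0}=0$ and $|DZ|\le C|Z|$ locally. Then $Z=0$ if $\lambda$ is nonreal, or if $\lambda$ is real and $L=\infty$.*

For nonreal $\lambda$, extend $Z$ by zero to $t<0$ and use the complex coordinate $y+\lambda t$. For real $\lambda$, apply Gronwall's inequality along characteristics.

**Step 1: Jost solutions.** Consider the solution in Theorem 1(b). Shifting $\phi$ by a multiple of $2\pi$, we may assume that $\phi=p^0|_{\lambda=0}$ initially. For large $|x|$, put
$$
g=e^{i\Omega\sigma_3/2}e^{i\mu\sigma_2/2},\qquad V=\tfrac i2\sigma_3-g^{-1}g_x .
$$
Then $\mathrm S=g\sigma_1g^{-1}$, and $V,V_y,V_t$ are $O(x^{-2})$.

Off the set $\Gamma=\mathbb R\cup[-i,i]$, choose $\operatorname{Im}\beta>0$ and put $P_\pm=\frac12(I\pm K/\beta)$. Define $m_\pm$ by the Volterra equations
$$
m_\pm(x)=P_\pm+\int_{\pm\infty}^x\big(P_\pm+e^{i\beta|x-s|}P_\mp\big)V(s)\,m_\pm(s)\,ds. \tag{B1}
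$$
The matrices $gm_\pm$ solve the first equation in (3), and we continue them to all $x$ by that equation. They are holomorphic off $\Gamma$ and $C^1$ in $(y,t)$. They and their first derivatives have continuous one-sided boundary values on $\Gamma\setminus\{\pm i\}$. Moreover, $gm_\pm$ is the only solution $Z=ZP_\pm$ with $g^{-1}Z\to P_\pm$ as $x\to\pm\infty$, because the difference of two such solutions satisfies the homogeneous version of Eq. (B1).

By compatibility, the residual of $gm_\pm$ in the second equation of (3) solves the first equation. It tends to zero at $\pm\infty$, by admissibility and because the limiting helix satisfies Eq. (3). It therefore vanishes. Thus
$$
F=i^N(gm_++gm_-)K^N
$$
solves both equations in (3). At $t=0$, Eq. (A4) and the same uniqueness give $F=E\mathcal T_N[p^0]$.

**Step 2: $F$ is a polynomial in $\lambda$.** At any point of $\Gamma\setminus\{0,\pm i\}$, the jump of $F$ solves the second equation in (3) and is initially zero. It vanishes by (U). Since $F$ is bounded near $\lambda=0$, it is holomorphic on $\mathbb C\setminus\{\pm i\}$.

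Near $\lambda=\pm i$, the kernel in Eq. (B1) is bounded by $C\min(1+|x-s|,|\beta|^{-1})$. With $V=O(s^{-2})$, Gronwall's inequality on each half-line gives $|F|\le C|\beta|^{-C}$ for fixed $x$ and bounded $(y,t)$. The singularities are therefore poles of bounded order. The most singular Laurent coefficient solves the second equation in (3) at $\lambda=\pm i$ and is initially zero. Repeated use of (U) removes the poles.

At fixed $(y,t)$, extend $g$ to a smooth $SU(2)$-valued function on the whole line with $\mathrm S=g\sigma_1g^{-1}$. This is possible because the fibres of the Hopf map are connected. Then $V$ is integrable, and Eq. (B1) bounds $m_\pm$ uniformly for $|\lambda|\ge2$. Thus $F=O(|\lambda|^N)$, and $F$ is a polynomial of degree at most $N$.

Equation (3) gives $D\det F=0$. For real $\lambda$, it is preserved by $F\mapsto\sigma_2\bar F\sigma_2$. At $\lambda=0$, it is solved by $E$. Applying (U) to these three facts shows that $\mathcal T=E^{-1}F$ satisfies
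$$
\deg\mathcal T\le N,\quad \det\mathcal T=(1+\lambda^2)^N,\quad \mathcal T|_{\lambda=0}=I,\quad \sigma_2\overline{\mathcal T(\bar\lambda)}\sigma_2=\mathcal T(\lambda). \tag{B2}
$$
With $\Sigma=E^{-1}\mathrm SE$, it also satisfies
$$
\mathcal T_x=\tfrac i2(\lambda\Sigma-\sigma_3)\mathcal T-\tfrac i2\mathcal TK. \tag{B3}
$$

**Step 3: Identification of the envelope.** Fix $(y,t)$. We show by induction on $N$ that Eqs. (B2) and (B3) force $\Sigma$ to be a lump envelope of some order $N'\le N$, up to a rotation by $\pi$ about $\vec e_3$. For $N=0$, they give $\Sigma=\sigma_1$.

If $\mathcal T$ vanishes at $x=0$, $\lambda=i$, then it vanishes at $\lambda=\pm i$ for all $x$. Dividing by $1+\lambda^2$ lowers $N$ by two.

Otherwise, some column $w(\lambda)$ of $\operatorname{adj}\mathcal T|_{x=0}$ has $w(i)\ne0$. By Eq. (B3),
$$
\mathcal Te^{ixK/2}w=O((\lambda-i)^N)\qquad\text{for all }x .
$$
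There are two cases.

- If $w(i)\parallel k$, then $\mathcal T(i)k=0$ for all $x$. Since $I-\sigma_2=2kk^\dagger$, this and the symmetry in (B2) show that $\mathcal T'=\mathcal T(I+i\lambda\sigma_2)/(1+\lambda^2)$ is a polynomial. We have $\mathcal T=-\mathcal T'\sigma_3K$. Hence $\sigma_3\mathcal T'\sigma_3$ satisfies Eqs. (B2) and (B3) with $N-1$ and $\sigma_3\Sigma\sigma_3$.

- If $w(i)\nparallel k$, then by Eq. (4) there is a unique $p$ modulo $(\lambda-i)^N$ with $w\propto e^{ipK/2}v$ to that order. Indeed, $p\mapsto\beta^{-1}\tan(\beta p/2)=p/2+O(\beta^2)$ is an invertible triangular map on Taylor coefficients. Both $\mathcal T$ and $\mathcal T_N[p]$ annihilate $\Psi$ to order $N$, and their determinants vanish to exactly that order. Completing $\Psi$ to a local basis shows that $\mathcal T\mathcal T_N[p]^{-1}$ is regular at $i$. It is regular at $-i$ by symmetry, bounded at infinity, and equal to $I$ at zero. Hence $\mathcal T=\mathcal T_N[p]$ and $\Sigma=\Sigma_N$.

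This completes the induction, and $N'=N$ occurs only in the last case.

By Lemma A, $\lim_{x\to\infty}x\vartheta=2N'(N'+1)$. This limit is locally Lipschitz in $(y,t)$, since $x\vartheta_y$ and $x\vartheta_t$ are locally uniformly bounded. Thus $N'$ is constant and equals its initial value $N$. The last case holds everywhere, and it determines $p$ modulo $Q$ as a $C^1$ function of $(y,t)$. We fix $p$ modulo $\lambda Q$ by $p|_{\lambda=0}=\phi$.

**Step 4: The linear equation.** The left side of Eq. (5) is $O((\lambda-i)^N)$. At $x=0$, $\lambda=i$, the kernel of $F$ is spanned by $\Psi$, whereas $K\Psi=2ik$ is not parallel to $\Psi$. So $FK\Psi\ne0$ there, and $Dp-\alpha=O((\lambda-i)^N)$. Reality and $\phi_t=\alpha$ now give Eq. (9).

For two solutions of Eq. (9) with the same initial value, the values at $\lambda=0$ agree by integration in $t$. The Taylor coefficients $q_j$ of their difference at $\lambda=i$ satisfy
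$$
(\partial_t-i\partial_y)q_j=\partial_yq_{j-1},\qquad q_{-1}=0,\quad 0\le j<N .
$$
They vanish successively by (U).

Finally, Step 1 shows that an envelope determines $\mathcal T_N$. If $\mathcal T_N$ annihilates both $\Psi$ and $\Psi'$ to order $N$, taking determinants gives $\det(\Psi,\Psi')=O((\lambda-i)^N)$. By Step 3, their polynomials agree modulo $Q$. This proves part (c), identifies the initial value of $p$ with $p^0$, and completes the proof of Theorem 1. ∎
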